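\documentclass[11pt]{amsart}
\usepackage[a4paper, top=3.5cm, left=3cm, right=3cm, bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CR}{\mathcal R}
\newcommand{\CF}{\mathcal F}
\newcommand{\GL}{{\rm GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
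\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_k)}
\numberwithin{equation}{section}

\title{A determinant formula for all reachable real representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z(\m)$ be the irreducible representation of a $p$-adic general linear group attached to a multisegment $\m=[a_1;b_1]+\cdots+[a_N;b_N]$. We prove that if its class is a cluster monomial, then it is the determinant of an $N\times N$ matrix whose $(s,t)$ entry is a scalar multiple of $Z([a_s;b_t])$. Conjecturally, this covers all real representations. Likewise, the $q$-character of every cluster monomial of $\Uq$ is a determinant of fundamental $q$-characters, and every cluster variable of a Grassmannian is a determinant on the big cell. The proof lifts each cluster monomial to block matrices of all sizes and shows that the lifts are multiplicative on direct sums.
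\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field and let $\CR$ be the Grothendieck ring of the finite length representations of the groups $\GL_n(F)$ supported on a fixed cuspidal line. By Zelevinsky \cite{Z80}, $\CR$ is a polynomial ring in the classes $Z([a;b])$ of segment representations, and irreducible representations $Z(\m)$ are indexed by multisegments. To know the character of $Z(\m)$ is to know it as a polynomial in the $Z([a;b])$. The coefficients of this polynomial are given by Kazhdan--Lusztig polynomials \cite{Z85} and are hard to control. Quantum affine Schur--Weyl duality \cite{CP96} turns this into the same question for the simple finite-dimensional modules of $\Uq$, see \cite{CDFL}.

For a few families, the polynomial collapses to one determinant. Tadi\'c \cite{T95} found this for Speh representations (see also \cite{CR08}), and Lapid--M\'{\i}nguez \cite{LM14} for ladder representations. An irreducible representation $\pi$ is \emph{real} if $\pi\times\pi$ is irreducible, and $Z(\m)$ is \emph{regular} if no two segments of $\m$ share a beginning or an end. Lapid--M\'{\i}nguez \cite{LM18} classified the real regular representations and expressed them as alternating sums. Bittmann \cite{B23}, using \cite{S07,CSB21}, wrote these sums as determinants with some entries replaced by zero, under a pattern avoidance condition, and deduced generalizations of the $T$-systems. Brito--Chari \cite{BC24} obtained a determinant formula for alternating snake modules. In all these cases the multisegment has a prescribed combinatorial shape.

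Real representations in general have no known description of that kind. They are produced by cluster algebras. Every cluster monomial of $\CR$ is the class of a real representation \cite{Q17,KKKO18,KKOP24}, and these representations are called \emph{reachable}. According to the reachability conjecture of Hernandez--Leclerc \cite{HL10,HL16}, every real representation is reachable. Sakamoto \cite{Sa26} recently proved it for the subcategories of acyclic cluster type. The multisegments of reachable representations have endpoints of arbitrary multiplicity, and they are obtained from arbitrary mutation sequences in cluster algebras which are in general wild.

We show that the determinant formula holds for all of them (Theorem~\ref{theo_main}): if $\m=[a_1;b_1]+\cdots+[a_N;b_N]$ and $Z(\m)$ is reachable, then there are complex numbers $c_{st}$ such that
\begin{equation}\label{eq_intro}
Z(\m)=\det\big(c_{st}\,Z([a_s;b_t])\big)_{1\le s,t\le N}.
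\end{equation}
The same holds for the reachable simple modules of $\Uq$. The size $N$ cannot be lowered, because $Z(\m)$ has degree $N$. For ladders one can take all $c_{st}=1$, and in \cite{B23} the matrix $(c_{st})$ is, up to sign, the indicator of a skew Ferrers board. Formula \eqref{eq_intro} fails for Leclerc's non-real representation (Example~\ref{ex_leclerc}). We do not prove the reachability conjecture, so for real representations in general \eqref{eq_intro} remains conditional on it. Nor do we give a closed expression for the $c_{st}$.

The proof does not manipulate matrices of size $N$. A determinant such as \eqref{eq_intro} still makes sense when each variable is replaced by an $r\times r$ matrix, and the resulting functions are multiplicative on direct sums. We first show that this property characterizes determinants. We then construct such functions for every cluster monomial. To do so, we view modules over the preprojective algebra of type $A$ as graded $\BC[u,v]$-modules and pull them back along $(u,v)\mapsto(u^r,v^r)$. Multiplicativity passes through a mutation because the new cluster variable can be read off an extreme eigencomponent of a minor, for a Hamiltonian vector field built from the other variables of the cluster.

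Our characterization of determinants rests on the spanning theorem for semi-invariants of quivers \cite{DW00,DZ01,SV01}, used in two directions as in the reciprocity of Derksen--Weyman \cite{DW00}. Cluster algebras were realized as rings of semi-invariants by Fei \cite{F17}. There the spanning theorem writes a cluster variable as a linear combination of determinants, whereas \eqref{eq_intro} needs only one. The expectation that cluster variables should lift to all ranks comes from non-commutative cluster theory \cite{BR18,GK21} and from Lagrangian fillings \cite{STW,CG24}, although no result of these papers is used.

Section~\ref{sect_prelim} recalls the cluster structure, its Poisson bracket and its additive categorification. Section~\ref{sect_mult} characterizes determinants. Section~\ref{sect_dil} constructs the lifts of cluster monomials. The determinant formula is stated, illustrated and proved in Section~\ref{sect_main}, and translated to quantum affine algebras in Section~\ref{sect_QAA}. The appendix contains a lemma on Bongartz completions.

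\section{Preliminaries}\label{sect_prelim}

\subsection{Segments and representations}

The \emph{length} of a segment $[a;b]$ is $b-a+1$. We set $Z([a;a-1])=1$, and $Z([a;b])=0$ if $b<a-1$. For a multisegment $\m=\sum_s[a_s;b_s]$, let $\zeta(\m)=\prod_sZ([a_s;b_s])\in\CR$. By \cite[\S7]{Z80},
\begin{equation}\label{eq_tri}
Z(\m)\in\zeta(\m)+\sum_{\n}\BZ\,\zeta(\n),
\end{equation}
where $\n\neq\m$ runs over the multisegments obtained from $\m$ by repeatedly replacing two linked segments by their union and their intersection.

For $k\geq2$, let $\CR_k$ be the quotient of $\CR$ in which segments of length $k$ are sent to $1$ and longer segments to $0$. This is the Grothendieck ring of the Hernandez--Leclerc category of $\Uq$, for $q$ not a root of unity. The classes of the simple modules are the images of the $Z(\m)$ such that all segments of $\m$ have length less than $k$ (see \cite{CP96,CDFL}). We put $\CR_\infty=\CR$ and treat all $2\le k\le\infty$ together. Scalars are extended to $\BC$ throughout.

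\subsection{Reachable representations}\label{sect_reach}

Let $A_n=\BC[x_{ij}\mid 1\le i,j\le n]$. Let $D_{ij}$ be the largest minor with consecutive rows and columns whose lower right entry is $x_{ij}$, and put $D_{i0}=D_{0j}=1$. The $D_{ij}$ form the initial seed of the standard cluster structure of $A_n$ \cite{Sc06,GSV03}. The vertices with $i=n$ or $j=n$ are frozen. At any other vertex, the two exchange monomials are the numerator and the denominator of
\begin{equation}\label{eq_yhat}
\hat y_{ij}=\frac{D_{i,j+1}\,D_{i+1,j}\,D_{i-1,j-1}}{D_{i+1,j+1}\,D_{i,j-1}\,D_{i-1,j}}.
\end{equation}

Consider the band $\Gamma_k=\{(i,j)\mid 0\le j-i\le k\}$, its \emph{boundary} $j-i\in\{0,k\}$, its \emph{interior} $0<j-i<k$, and the homomorphism
\[\varepsilon_k:A_n\to\CR_k,\qquad x_{ij}\mapsto Z([i;j-1]).\]
On the boundary, $\varepsilon_k(D_{ij})=1$. In the interior, $\varepsilon_k(D_{ij})$ is a Speh representation, that is, a Kirillov--Reshetikhin module \cite{T95}. These interior classes form a seed. It is the standard seed of the coordinate ring of the unitriangular group if $k=\infty$, and a seed of Kirillov--Reshetikhin modules as in \cite{HL16,KKOP24} if $k$ is finite. The other usual choices of initial seed are related to these ones by $T$-system mutations and translations.

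\begin{defi}
An irreducible class in $\CR_k$ is \emph{reachable} if, after a translation of all segments, it is a cluster monomial for this seed, for some $n$.
\end{defi}

By \eqref{eq_yhat}, mutations at interior vertices only involve vertices of $\Gamma_k$, and they commute with $\varepsilon_k$. So, up to translation, a reachable class is equal to $\varepsilon_k(f)$, where
\begin{equation}\label{eq_lift}
f\text{ is a cluster monomial of $A_n$ and a Laurent polynomial in the }D_{ij},\ (i,j)\in\Gamma_k.
\end{equation}

\subsection{Leading exponents and the Poisson bracket}

For $1\le i,j<n$, put
\[\tau_{ij}=\frac{x_{i,j+1}\,x_{i+1,j}}{x_{ij}\,x_{i+1,j+1}}.\]
A rational function $f$ has \emph{leading exponent} $L\in\BZ^{n\times n}$ if $f/x^L$ is a rational function of the $\tau_{ij}$ which is regular at $\tau=0$ with value $1$. Leading exponents add under products. If $f$ is a polynomial, then $x^L$ occurs in $f$ with coefficient $1$, and all the monomials of $f$ have the form $x^L\tau^\gamma$ with $\gamma\ge0$. The leading exponent of a minor is that of its diagonal term. It follows that $\hat y_{ij}/\tau_{ij}$ has leading exponent $0$.

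The standard Poisson bracket of $A_n$ is given by
\begin{equation}\label{eq_bracket}
\{x_{ij},x_{i'j'}\}=\big(\sgn(i'-i)+\sgn(j'-j)\big)\,x_{ij'}\,x_{i'j}.
\end{equation}
Let $e_{ij}$ be the exponent of $x_{ij}$, and define a bilinear form on exponents by
\[\Omega(e_{ij},e_{i'j'})=\delta_{ii'}\sgn(j'-j)+\delta_{jj'}\sgn(i'-i).\]
If $i<i'$ and $j<j'$, then $x_{ij'}x_{i'j}/(x_{ij}x_{i'j'})$ is a non-constant monomial in the $\tau$'s. Hence, if $f,f'$ have leading exponents $L,L'$, then $\{f,f'\}/(ff')$ takes the value $\Omega(L,L')$ at $\tau=0$. In particular,
\begin{equation}\label{eq_omega}
\{f,f'\}=\lambda ff'\text{ with }\lambda\in\BC\quad\Longrightarrow\quad\lambda=\Omega(L,L').
\end{equation}

\begin{lem}[\cite{GSV03}]\label{lem_compatible}
Let $(z_a)$ be the variables of any seed of $A_n$, and let $\hat y_b$ be its exchange ratios, oriented as in \eqref{eq_yhat}. Then $\{z_a,z_b\}\in\BZ z_az_b$ and $\{z_a,\hat y_b\}=2\delta_{ab}z_a\hat y_b$.
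\end{lem}

Indeed, by \cite{GSV03} the initial variables are log-canonical and the two properties are preserved by mutation. To check the constant, note that $\Omega$ pairs $e_{i'j'}$ with the exponent of $\tau_{ij}$ to $2$ if $(i',j')=(i,j)$, to $-2$ if $(i',j')=(i+1,j+1)$, and to $0$ otherwise. Then sum along a diagonal and apply \eqref{eq_omega}.

\subsection{Rigid modules}\label{sect_rigid}

Grade $\BC[u,v]$ by $\deg u=1$ and $\deg v=-1$. Its finite-dimensional graded modules are the modules over the preprojective algebra of type $A_\infty$. Let $\CF_n$ be the category of those which are generated in degree $0$ and vanish in degrees $d$ with $|d|\ge n$. It is closed under extensions.

A Young diagram $\lambda$ in the $n\times n$ square defines a module $M_\lambda\in\CF_n$. It is the quotient of $\BC[u,v]$ with basis the $u^{i-1}v^{j-1}$ for $(i,j)\in\lambda$. Rectangles give $R_{ij}=\BC[u,v]/(u^i,v^j)$.

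A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. We write $\add M$ for the class of summands of powers of $M$, and $|M|$ for the number of non-isomorphic indecomposable summands of $M$. The category $\CF_n$ is one of the categories $\mathcal C_w$ of \cite{BIRS,GLS11}, and it is dual to the category used for Grassmannians in \cite{GLS08}. We need the following facts.

\begin{enumerate}[(F1)]
\item \cite{BIRS,GLS11} The category $\CF_n$ is Frobenius and stably $2$-Calabi--Yau. In particular $\Ext^1(M,M')$ is dual to $\Ext^1(M',M)$. The indecomposable projectives are the $R_{in}$ and the $R_{nj}$. A rigid module $T$ is cluster-tilting if and only if $|T|=n^2$, and every rigid module lies in $\add T$ for such a $T$. Two distinct basic cluster-tilting modules are related by a mutation if and only if they share $n^2-1$ summands.

\item \cite{GLS08,GLS11} The module $T^{\rm in}=\bigoplus R_{ij}$ is cluster-tilting. Call a module \emph{reachable} if it lies in $\add T$ for some $T$ obtained from $T^{\rm in}$ by mutations. There is a map $\varphi$ from the reachable modules onto the cluster monomials of $A_n$, which takes direct sums to products and mutations to mutations. If
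\[0\to T_a\to E_a\to T_a^*\to0,\qquad 0\to T_a^*\to E'_a\to T_a\to0\]
are the exchange sequences at a summand $T_a$, then $\hat y_a=\varphi(E_a')/\varphi(E_a)$.

\item \cite{GLS08,Sc06} Every $M_\lambda$ is reachable, and $\varphi(M_\lambda)$ is a minor. Its row indices are the $\lambda'_p-p+1$ and its column indices are the $\lambda_p-p+1$, for $(p,p)\in\lambda$. In particular $\varphi(R_{ij})=D_{ij}$.

\item \cite{DK08} Let $T$ be cluster-tilting. Every $W\in\CF_n$ fits in an exact sequence
\begin{equation}\label{eq_index}
0\to T''\to T'\to W\to0,\qquad T',T''\in\add T,
\end{equation}
and the \emph{index} $[T']-[T'']\in K_0(\add T)$ depends only on $W$. If $W$ is rigid, $T'$ and $T''$ can be chosen without common non-projective summand. The indices of the indecomposable summands of a basic cluster-tilting module form a basis of $K_0(\add T)$.

\item \cite{FK10} If $T$ and $W$ are reachable, then for every sequence \eqref{eq_index},
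\begin{equation}\label{eq_CC}
\varphi(W)=\frac{\varphi(T')}{\varphi(T'')}\sum_{e}\chi\big(\Gr_e\Ext^1(T,W)\big)\,\hat y^{\,e}.
\end{equation}
Here $\Gr_e$ is the variety of submodules with dimension vector $e$, over the stable endomorphism algebra of $T$.
\end{enumerate}

Statements (F4) and (F5) also hold in the opposite category, in which each $\hat y_a$ is replaced by its inverse. Taking $T=T^{\rm in}$ in \eqref{eq_CC}, we see that for every reachable $M$ the polynomial $\varphi(M)$ has a leading exponent $L(M)$. It is the leading exponent of $\prod D_{ij}^{g_{ij}}$, where $\sum g_{ij}[R_{ij}]$ is the index of $M$.

\section{Multiplicative families}\label{sect_mult}

\subsection{Definition}

We view an $nr\times nr$ matrix as an $n\times n$ array $X=(X_{ij})$ of $r\times r$ blocks. Its rows and columns are indexed by pairs $(i,\alpha)$ with $1\le\alpha\le r$, in lexicographic order. For $\Gamma\subset\{1,\ldots,n\}^2$, let $\mathcal X_r(\Gamma)$ be the space of such matrices with $X_{ij}=0$ for $(i,j)\notin\Gamma$. A function $f$ on $\mathcal X_r(\Gamma)$ is \emph{semi-invariant of weight} $(\mu,\nu)$ if
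\[f\big((g_iX_{ij}h_j)\big)=\prod_i\det(g_i)^{\mu_i}\prod_j\det(h_j)^{\nu_j}\,f(X)\qquad\text{for all }g_i,h_j\in\GL_r.\]
If $f\ne0$, this forces $\sum\mu_i=\sum\nu_j$. For $X\in\mathcal X_r(\Gamma)$ and $X'\in\mathcal X_{r'}(\Gamma)$, let $X\oplus X'\in\mathcal X_{r+r'}(\Gamma)$ be the matrix with blocks $X_{ij}\oplus X'_{ij}$.

\begin{defi}
A \emph{multiplicative family} of weight $(\mu,\nu)$ on $\Gamma$ is a sequence $(f_r)_{r\ge1}$ of non-zero semi-invariant polynomials of weight $(\mu,\nu)$ on the spaces $\mathcal X_r(\Gamma)$, such that
\[f_{r+r'}(X\oplus X')=f_r(X)\,f_{r'}(X')\qquad\text{for all }r,r'\ge1.\]
When $\Gamma$ is not mentioned, it is the whole square and $f_r\in A_{nr}$.
\end{defi}

\begin{ex}\label{ex_minor}
For index sets $I,J$ of the same size, the block minors $\det(X_{ij})_{i\in I,\,j\in J}$ form a multiplicative family.
\end{ex}

\subsection{Multiplicative families are determinants}

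\begin{prop}\label{prop_det}
Let $(f_r)$ be a multiplicative family of weight $(\mu,\nu)$ on $\Gamma$. Let $i_1,\ldots,i_N$ be a list containing each $i$ exactly $\mu_i$ times, and $j_1,\ldots,j_N$ a list containing each $j$ exactly $\nu_j$ times. Then there is a complex $N\times N$ matrix $(c_{st})$ such that, for all $r$,
\[f_r(X)=\det\big(c_{st}X_{i_sj_t}\big)_{1\le s,t\le N}.\]
\end{prop}

\begin{proof}
If $N=0$, the $f_r$ are constants with $f_r=f_1^r$. Thus it is understood in this case that $f_1=1$, which will always hold below. Assume $N\geq1$.

Let $\mathcal Y$ be the space of matrices $C=(c_{st})$ with $c_{st}=0$ whenever $(i_s,j_t)\notin\Gamma$. Such a matrix consists of blocks of size $\mu_i\times\nu_j$, so the group $G=\prod\GL_{\mu_i}\times\prod\GL_{\nu_j}$ acts on $\mathcal Y$. Let $\psi$ be the product of the determinants of all the factors of $G$. Let $S_r\subset\BC[\mathcal Y]$ be the space of semi-invariants for the character $\psi^r$. Then $S_0=\BC$, and $S=\bigoplus_{r\ge0}S_r$ is the ring of invariants of the reductive group $\ker\psi$. Put
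\[\delta_r(C,X)=\det\big(c_{st}X_{i_sj_t}\big),\qquad C\in\mathcal Y,\ X\in\mathcal X_r(\Gamma).\]

Both $\mathcal Y$ and $\mathcal X_r(\Gamma)$ are representation spaces of the bipartite quiver with arrow set $\Gamma$. The spanning theorem for semi-invariants of quivers \cite{DW00,DZ01,SV01}, applied to each of them, says:
\begin{enumerate}[(a)]
\item the $\delta_r(C,\cdot)$ span the semi-invariants of weight $(\mu,\nu)$ on $\mathcal X_r(\Gamma)$;
\item the $\delta_r(\cdot,X)$ span $S_r$.
\end{enumerate}
By (a), $f_r=\sum_l\kappa_l\,\delta_r(C_l,\cdot)$ for some scalars $\kappa_l$ and matrices $C_l$. The linear form $\ell_r(p)=\sum_l\kappa_l\,p(C_l)$ on $S_r$ then satisfies $\ell_r(\delta_r(\cdot,X))=f_r(X)$.

Applying the same permutation to rows and columns gives $\delta_{r+r'}(C,X\oplus X')=\delta_r(C,X)\delta_{r'}(C,X')$. Therefore
\[\ell_{r+r'}\big(\delta_r(\cdot,X)\,\delta_{r'}(\cdot,X')\big)=f_{r+r'}(X\oplus X')=\ell_r\big(\delta_r(\cdot,X)\big)\,\ell_{r'}\big(\delta_{r'}(\cdot,X')\big).\]
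By (b), the $\ell_r$, together with $\ell_0={\rm id}$, define a ring homomorphism $S\to\BC$. Since $\ker\psi$ is reductive, the map $\mathcal Y\to\operatorname{Spec}S$ is onto. So this homomorphism is the evaluation at some $C\in\mathcal Y$, and $f_r=\delta_r(C,\cdot)$ for all $r$.
\end{proof}

\subsection{Poisson brackets of semi-invariants}

We endow $A_{nr}$ with the bracket \eqref{eq_bracket}, and $A_{nr}\otimes A_{nr'}$ with the product bracket. Let
\[\res:A_{n(r+r')}\to A_{nr}\otimes A_{nr'}\]
be the restriction to the matrices $X\oplus X'$. This map is not Poisson, but its restriction to semi-invariants is.

\begin{lem}\label{lem_poisson}
\begin{enumerate}[(1)]
\item If $f,g\in A_{nr}$ are semi-invariant, then $\{f,g\}$ is semi-invariant, with the weight of $fg$.
\item If $f,g\in A_{n(r+r')}$ are semi-invariant, then $\res\{f,g\}=\{\res f,\res g\}$.
\end{enumerate}
\end{lem}

\begin{proof}
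(1) Let $P_{pq}=\sum_lx_{pl}\,\partial/\partial x_{ql}$ and $Q_{pq}=\sum_lx_{lp}\,\partial/\partial x_{lq}$. Checking on generators, we have
\[\{f,g\}=\sum_{p,q}\sgn(q-p)\big(P_{qp}f\cdot P_{pq}g+Q_{qp}f\cdot Q_{pq}g\big).\]
If $p\ne q$ lie in the same block, then $P_{pq}$ and $Q_{pq}$ kill semi-invariants. If $p$ and $q$ run through two distinct blocks, then $\sgn(q-p)$ is constant and the tensor $\sum E_{qp}\otimes E_{pq}$ of matrix units is invariant under block diagonal matrices. So the contribution of each pair of blocks is semi-invariant of the stated weight.

(2) Call an entry \emph{mixed} if it vanishes on all the matrices $X\oplus X'$. Taking all $g_i$ and $h_j$ equal to ${\rm diag}(1_r,-1_{r'})$ changes the sign of the mixed entries and fixes the others. It fixes $f$ and $g$, because $\sum\mu_i+\sum\nu_j$ is even. Hence the partial derivatives of $f$ and $g$ with respect to mixed entries vanish at $X\oplus X'$. By \eqref{eq_bracket}, the bracket of an entry of $X$ with an entry of $X'$ is a multiple of a product of mixed entries. The bracket of two entries of $X$ is their bracket in $A_{nr}$, and similarly for $X'$.
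\end{proof}

\section{Dilation of rigid modules}\label{sect_dil}

\subsection{The dilation functor}

For a graded $\BC[u,v]$-module $M$, let
\[\Phi_rM=\BC[u,v]\otimes_{\BC[u^r,v^r]}M,\]
where $u^r$ and $v^r$ act on $M$ as $u$ and $v$, and the degrees of $M$ are multiplied by $r$. For an exponent $L\in\BZ^{n\times n}$, define $L^{(r)}\in\BZ^{nr\times nr}$ by
\[L^{(r)}_{(i,\alpha),(j,\beta)}=\delta_{\alpha\beta}L_{ij}.\]
The definition of $\Omega$ gives
\begin{equation}\label{eq_scale}
\Omega(L^{(r)},L'^{(r)})=r\,\Omega(L,L').
\end{equation}

\begin{lem}\label{lem_dil}
The functor $\Phi_r$ is exact and maps $\CF_n$ to $\CF_{nr}$. Moreover:
\begin{enumerate}[(1)]
\item $\Ext^1(\Phi_rM,\Phi_rM')\cong\Ext^1(M,M')^{\oplus r}$;
\item $\Phi_rM_\lambda$ is reachable, and the $\varphi(\Phi_rM_\lambda)$ form a multiplicative family;
\item if $M$ and $\Phi_rM$ are reachable, then $L(\Phi_rM)=L(M)^{(r)}$.
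\end{enumerate}
\end{lem}

\begin{proof}
The ring $\BC[u,v]$ is free over $\BC[u^r,v^r]$, with basis the $u^av^b$ for $0\le a,b<r$. This gives the first sentence.

(1) The right adjoint $\Psi$ of $\Phi_r$ keeps the degrees divisible by $r$ and restricts scalars. It is exact, so $\Ext^1(\Phi_rM,\Phi_rM')\cong\Ext^1(M,\Psi\Phi_rM')$. A basis element $u^av^b$ has degree divisible by $r$ exactly when $a=b$. Hence $\Psi\Phi_rM'\cong M'^{\oplus r}$.

(2) The module $\Phi_rM_\lambda$ is attached to the diagram obtained from $\lambda$ by replacing each box with an $r\times r$ square. By (F3), it is reachable, and its image under $\varphi$ is the block minor of Example~\ref{ex_minor} corresponding to the minor $\varphi(M_\lambda)$.

(3) We have $\Phi_rR_{ij}=R_{ri,rj}$, and the statement is clear for these modules. In general, apply $\Phi_r$ to a sequence \eqref{eq_index} for $M$ with $T=T^{\rm in}$. This computes the index of $\Phi_rM$.
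\end{proof}

\subsection{Extreme components}

For a reachable module $B$, consider the derivation
\[\partial_B=\varphi(B)^{-1}\{\varphi(B),\cdot\,\}\]
of the fraction field of $A_n$. We will work with exact sequences of one of the two types
\begin{align}
&0\to B'\to U\to W\to0,\tag{I}\label{eq_I}\\
&0\to W\to U\to B'\to0,\tag{II}\label{eq_II}
\end{align}
where $B'\in\add B$.

\begin{lem}\label{lem_extreme}
Assume that $B\oplus U$ and $W$ are reachable. Then $\varphi(W)$ is a finite sum of eigenvectors of $\partial_B$ with integer eigenvalues. Its component of lowest eigenvalue in case \eqref{eq_I}, and of highest eigenvalue in case \eqref{eq_II}, is $\varphi(U)/\varphi(B')$.
\end{lem}

\begin{proof}
Choose a reachable cluster-tilting module $T=\bigoplus T_a$ with $B\oplus U\in\add T$. Let $m_a$ be the multiplicity of $T_a$ in $B$. By Lemma~\ref{lem_compatible}, the Laurent monomials in the $\varphi(T_a)$ are eigenvectors of $\partial_B$ with integer eigenvalues, and $\partial_B\hat y_a=2m_a\hat y_a$.

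In case \eqref{eq_I}, formula \eqref{eq_CC} applies with $T'=U$ and $T''=B'$. So it suffices to prove that $\sum m_ae_a>0$ if $e$ is the dimension vector of a non-zero submodule of $\Ext^1(T,W)$. Let $\Sigma$ be the suspension of the stable category. Since $\Ext^1(T,U)=0$, the module $\Ext^1(T,W)$ embeds in
\[\underline{\Hom}(T,\Sigma^2B')\cong\underline{\Hom}(B',T)^*.\]
This is an injective module whose socle is supported at the summands of $B'$. Hence every non-zero submodule has $e_a>0$ for some summand $T_a$ of $B$.

Case \eqref{eq_II} is the same argument in the opposite category, where the $\hat y_a$ are inverted.
\end{proof}

\subsection{Lifting cluster monomials}

\begin{theo}\label{theo_lift}
Let $M\in\CF_n$ be reachable. Then $\Phi_rM$ is reachable for every $r$, and $\big(\varphi(\Phi_rM)\big)_{r\ge1}$ is a multiplicative family.
\end{theo}

\begin{proof}
We prove that, for every reachable basic cluster-tilting module $T$, all the $\Phi_rT$ are reachable and each summand of $T$ gives a multiplicative family. For $T^{\rm in}$, this follows from $\Phi_rR_{ij}=R_{ri,rj}$ and Lemma~\ref{lem_dil}(2). Let $T=B\oplus Y$, with $Y$ indecomposable and not projective, and assume that the claim holds for the mutation $B\oplus Y^*$ of $T$. Note that $\add B$ contains the projectives.

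\smallskip
\emph{Step 1: there is a sequence of type \eqref{eq_I} or \eqref{eq_II} in which $W=M_\lambda$ for some $\lambda$, and $U=Y^{\oplus e}\oplus B''$ with $e\ge1$ and $B''\in\add B$.}

By (F4), the index of some $R_{ij}$ with respect to $T$ has a non-zero coefficient at $Y$. This $R_{ij}$ is not projective, so $i,j<n$. Choose a sequence
\[0\to T''\to T'\to R_{ij}\to0\]
in which $Y$ is a summand of exactly one of $T'$ and $T''$. If it is a summand of $T'$, this is the required sequence of type \eqref{eq_I}.

Otherwise $T'\in\add B$. Put $P=R_{in}\oplus R_{nj}$, and let $\lambda$ be the union of the two corresponding rectangles. There is an exact sequence
\[0\to M_\lambda\to P\to R_{ij}\to0.\]
Since $P$ is projective, the fibre product of $P$ and $T'$ over $R_{ij}$ is isomorphic to $T''\oplus P$. We obtain $0\to M_\lambda\to T''\oplus P\to T'\to0$, which is of type \eqref{eq_II}.

\smallskip
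\emph{Step 2: $\Phi_rT$ is reachable.}

Apply $\Phi_r$ to the sequence of Step 1. We get a sequence of the same type in $\CF_{nr}$. The module $\Phi_rB$ is reachable by assumption. By Lemma~\ref{lem_dil}, $\Phi_rW$ is reachable and $\Ext^1(\Phi_rU,\Phi_rB)=0$. Lemma~\ref{lem_bongartz} shows that $\Phi_r(B\oplus U)$ is reachable. Since $e\ge1$, so is $\Phi_rT$.

\smallskip
\emph{Step 3: extreme components.}

Write $\partial_r=\partial_{\Phi_rB}$ and
\[w_r=\varphi(\Phi_rW),\qquad y_r=\varphi(\Phi_rY),\qquad
\theta_r=\frac{\varphi(\Phi_rU)}{\varphi(\Phi_rB')}=y_r^{\,e}\,\frac{\varphi(\Phi_rB'')}{\varphi(\Phi_rB')}.\]
By Lemma~\ref{lem_extreme}, $\theta_r$ is an extreme eigencomponent of $w_r$ for $\partial_r$. It is the lowest one for all $r$, or the highest one for all $r$, according to the type of the sequence. By \eqref{eq_omega}, Lemma~\ref{lem_dil}(3) and \eqref{eq_scale}, its eigenvalue is
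\[\Omega\big(L(B)^{(r)},\,L(U)^{(r)}-L(B')^{(r)}\big)=r\omega,\qquad\text{where }\omega=\Omega\big(L(B),L(U)-L(B')\big).\]

\smallskip
\emph{Step 4: $y_r$ is semi-invariant.}

As $\varphi(\Phi_rB)$ is semi-invariant, Lemma~\ref{lem_poisson}(1) shows that $\partial_r$ preserves the semi-invariants of any given weight in $A_{nr}[\varphi(\Phi_rB)^{-1}]$. The component $\theta_r$ is obtained by applying a polynomial in $\partial_r$ to $w_r$, so it is semi-invariant. Hence so is $y_r^{\,e}$. Any translate of $y_r$ then has the same $e$-th power as $y_r$ up to a scalar, so it is proportional to $y_r$. Thus $y_r$ is semi-invariant. It contains the monomial with exponent $L(Y)^{(r)}$, so its weight consists of the row and column sums of $L(Y)$, independently of $r$.

\smallskip
\emph{Step 5: $(y_r)$ is multiplicative.}

By assumption, $\res\varphi(\Phi_{r+r'}B)=\varphi(\Phi_rB)\otimes\varphi(\Phi_{r'}B)$. So $\res$ extends to the localization at $\varphi(\Phi_{r+r'}B)$. By Lemma~\ref{lem_poisson}(2), on semi-invariants,
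\[\res\circ\,\partial_{r+r'}=\partial\circ\res,\qquad\text{where }\partial=\partial_r\otimes1+1\otimes\partial_{r'}.\]
Also $\res w_{r+r'}=w_r\otimes w_{r'}$, by Lemma~\ref{lem_dil}(2). Therefore $\res\theta_{r+r'}$ is the component of $w_r\otimes w_{r'}$ with eigenvalue $(r+r')\omega$ for $\partial$. Now $r\omega$ and $r'\omega$ are the extreme eigenvalues occurring in $w_r$ and $w_{r'}$, on the same side. Hence
\[\res\theta_{r+r'}=\theta_r\otimes\theta_{r'}.\]
The modules $B'$ and $B''$ give multiplicative families, so $(\res y_{r+r'})^e=(y_r\otimes y_{r'})^e$. Thus $\res y_{r+r'}$ is a scalar multiple of $y_r\otimes y_{r'}$. The monomial with exponent $L(Y)^{(r+r')}$ involves no mixed entry and has coefficient $1$ in both, so the scalar is $1$.
\end{proof}

\section{Determinant formula}\label{sect_main}

We can now state the main result. Its proof occupies Sections~\ref{sect_generic} to \ref{sect_end}.

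\begin{theo}\label{theo_main}
Let $2\le k\le\infty$, and let $\m=[a_1;b_1]+\cdots+[a_N;b_N]$ be a multisegment whose segments have length less than $k$. If $Z(\m)$ is reachable in $\CR_k$, then there is a complex matrix $(c_{st})_{1\le s,t\le N}$ such that
\begin{equation}\label{eq_main}
Z(\m)=\det\big(c_{st}\,Z([a_s;b_t])\big)_{1\le s,t\le N}\quad\text{in }\CR_k.
\end{equation}
\end{theo}

\begin{ex}
The representation attached to $\m=[1;3]+[2;4]+[2;5]+[3;6]$ is not regular. It corresponds to one of the quadratic cluster variables of $\Gr(3,7)$ \cite{Sc06}, and it is given by the exchange relation
\[Z([1;3]+[2;4])\times Z([2;5]+[3;6])=Z(\m)+Z([1;5]+[2;6])\times Z([2;3]+[3;4]).\]
A Laplace expansion along the first two columns shows that
\[Z(\m)=\begin{vmatrix}
Z([1;3])&Z([1;4])&Z([1;5])&Z([1;6])\\
Z([2;3])&Z([2;4])&0&0\\
0&0&Z([2;5])&Z([2;6])\\
Z([3;3])&Z([3;4])&Z([3;5])&Z([3;6])
\end{vmatrix}.\]
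\end{ex}

\begin{ex}\label{ex_leclerc}
Let $\m=[1;2]+[2;4]+[3;3]+[4;5]$. Leclerc \cite{L03} showed that $Z(\m)$ is not real. For $w\in S_4$ with $w(4)\ne1$, the monomials $\zeta_w=\prod_iZ([i;w(i)+1])$ are non-zero and distinct. By \cite{Z85}, $\zeta_w$ occurs in $Z(\m)$ exactly when $w\geq1324$ in the Bruhat order.

Suppose that $Z(\m)=\det\big(c_{ij}Z([i;j+1])\big)$. The terms $w=1324$, $3214$ and $1432$ force $c_{11}c_{22}c_{33}c_{44}\ne0$. Then $\zeta_{1234}$ occurs in $Z(\m)$, which is false. So \eqref{eq_main} does not hold for this representation.
\end{ex}

\subsection{Generic matrices}\label{sect_generic}

Theorem~\ref{theo_lift}, Lemma~\ref{lem_dil}(3) and Proposition~\ref{prop_det} give at once the following.

\begin{theo}\label{theo_matrix}
Let $f$ be a cluster monomial of $A_n$, with leading monomial $x^L=x_{i_1j_1}\cdots x_{i_Nj_N}$. There is a complex matrix $(c_{st})$ such that
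\[f=\det\big(c_{st}\,x_{i_sj_t}\big)_{1\le s,t\le N}.\]
It can be chosen so that, for every $r$, the block determinant $\det(c_{st}X_{i_sj_t})$ is a cluster monomial of $A_{nr}$ with leading exponent $L^{(r)}$.
\end{theo}

Applying $\varepsilon_k$ already yields a determinant formula for reachable classes. Its size may exceed the number of segments of $\m$, because $x^L$ may contain boundary variables, which are sent to $1$. We now remove them.

\subsection{Restriction to a band}

Let $f=\varphi(M)$ satisfy \eqref{eq_lift}, and put $L=L(M)$ and $f_r=\varphi(\Phi_rM)$. The index of $M$ is the exponent of a term of the Laurent expansion \eqref{eq_CC}, so it is supported on $\Gamma_k$. Hence $L$ is supported on $\Gamma_k$ too. Let $\bar f_r$ be the restriction of $f_r$ to $\mathcal X_r(\Gamma_k)$. It is non-zero, since it contains the leading monomial of $f_r$.

\begin{lem}\label{lem_band}
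If $(i,j)$ lies on the boundary of $\Gamma_k$, then $\det(X_{ij})^{L_{ij}}$ divides $\bar f_r$.
\end{lem}

\begin{proof}
Suppose first that $j=i$. Consider the set $K$ of entries lying weakly below row $(i,1)$ and weakly to the left of column $(i,1)$. Multiplying a Laurent monomial by some $\tau_{pq}$ never decreases its total degree in the variables of $K$. The leading monomial of $f_r$ has degree $L_{ii}$ in these variables, so every monomial of $f_r$ has degree at least $L_{ii}$ in them.

On $\mathcal X_r(\Gamma_k)$, the only entries of $K$ which are not identically zero are those of the first column of $X_{ii}$. So $\bar f_r$ vanishes to order at least $L_{ii}$ wherever this column is zero. By semi-invariance, it does so wherever $X_{ii}$ is singular. As $\det X_{ii}$ is an irreducible polynomial, the claim follows.

If $j=i+k$, argue in the same way with the entries weakly above row $(i,1)$ and weakly to the right of column $(j,1)$. On $\mathcal X_r(\Gamma_k)$, they reduce to the first row of $X_{ij}$.
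\end{proof}

\subsection{Proof of Theorem~\ref{theo_main}}\label{sect_end}

The statement is invariant under translation, so we may assume that $Z(\m)=\varepsilon_k(f)$ with $f$ as above. We may also assume $N\geq1$. Let $L^\circ$ be the part of $L$ supported on the interior of $\Gamma_k$.

We first check that
\begin{equation}\label{eq_m}
\m=\sum_{i,j}L^\circ_{ij}\,[i;j-1].
\end{equation}
Give a segment of length $l$ the height $l(k-l)$ if $k$ is finite, and $-l^2$ if $k=\infty$. Give $x_{ij}$ the height corresponding to $l=j-i$, and extend additively to monomials. Boundary variables have height $0$, so $\varepsilon_k$ preserves the height of the monomials which it does not kill. Multiplication by $\tau_{ij}$ lowers the height by $2$, so $\varepsilon_k(x^L)$ is the unique term of maximal height in $\varepsilon_k(f)$. Replacing two linked segments by their union and intersection also lowers the height. By \eqref{eq_tri}, $\zeta(\m)$ is therefore the unique term of maximal height in $Z(\m)$. This proves \eqref{eq_m}.

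By Lemma~\ref{lem_band}, the functions
\[g_r=\bar f_r\Big/\prod_{(i,j)\text{ on the boundary}}\det(X_{ij})^{L_{ij}}\]
are polynomials on $\mathcal X_r(\Gamma_k)$. By Theorem~\ref{theo_lift}, they form a multiplicative family on $\Gamma_k$. Its weight consists of the row and column sums of $L^\circ$. By \eqref{eq_m}, we can take $i_s=a_s$ and $j_t=b_t+1$ in Proposition~\ref{prop_det}. We get
\[g_1=\det\big(c_{st}\,x_{a_s,b_t+1}\big)_{1\le s,t\le N},\]
where the variables outside $\Gamma_k$ are read as $0$. The map $\varepsilon_k$ kills these variables and sends the boundary variables to $1$. So $\varepsilon_k(g_1)=\varepsilon_k(f)=Z(\m)$, which is \eqref{eq_main}.\qed

\section{Relation to quantum affine algebras}\label{sect_QAA}

\subsection{Translation of results}

Under Schur--Weyl duality, the segment $[a;b]$ corresponds to the fundamental module $L(Y_{b-a+1,-a-b})$. We set $\chi_q(L(Y_{i,p}))=1$ for $i\in\{0,k\}$, and $\chi_q(L(Y_{i,p}))=0$ for $i<0$ or $i>k$. For finite $k$, Theorem~\ref{theo_main} reads as follows.

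\begin{cor}
Let $L(Y_{i_1,p_1}\cdots Y_{i_N,p_N})$ be a simple $\Uq$-module whose class is a cluster monomial. Put $a_s=(1-i_s-p_s)/2$ and $b_s=(i_s-p_s-1)/2$. Then there is a complex matrix $(c_{st})$ such that
\[\chi_q\big(L(Y_{i_1,p_1}\cdots Y_{i_N,p_N})\big)=\det\Big(c_{st}\,\chi_q\big(L(Y_{b_t-a_s+1,\,-a_s-b_t})\big)\Big)_{1\le s,t\le N}.\]
\end{cor}

In particular, the $\mathfrak{sl}_k$-character of such a module is given by a formula of Jacobi--Trudi type, $\det(c_{st}\,e_{b_t-a_s+1})$, where the $e_l$ are the elementary symmetric functions. Its dimension is $\det\big(c_{st}\binom{k}{b_t-a_s+1}\big)$. The corollary applies to all prime snake modules, which are cluster variables by \cite{DLL}. It also applies to all real simple modules in the subcategories of acyclic cluster type, by \cite{Sa26}.

\subsection{Relation to cluster algebras}

For $p,p'\le n$, the variables $D_{ij}$ with $i\le p$ and $j\le p'$ form the initial seed of the big cell of the Grassmannian $\Gr(p,p+p')$ \cite{Sc06}. Theorem~\ref{theo_matrix} therefore contains the following.

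\begin{cor}
On the big cell of a Grassmannian, every cluster variable of degree $N\geq1$ in the affine coordinates is the determinant of an $N\times N$ matrix whose entries are scalar multiples of these coordinates.
\end{cor}

The matrix $(c_{st}x_{i_sj_t})$ of Theorem~\ref{theo_matrix} makes sense over the free algebra on the $x_{ij}$. It is thus a non-commutative lift of the cluster monomial, whose determinant in every rank is again a cluster monomial.

Theorem~\ref{theo_main} also gives a test for the reachability conjecture: a real representation for which the polynomial system \eqref{eq_main} in the $c_{st}$ has no solution would be a counterexample. In the other direction, Example~\ref{ex_leclerc} suggests that an irreducible representation satisfying \eqref{eq_main} is always real. We have not proved this. Together with the reachability conjecture, it would characterize real representations by the determinant formula.

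\appendix

\section{Bongartz completions}

The compatibility of Bongartz completions with mutations is due to Cao--Wang--Zhang \cite{CWZ23}. We include a proof of the form that we use.

\begin{lem}\label{lem_bongartz}
Let $B$ and $W$ be reachable modules in $\CF_n$. Consider an exact sequence in $\CF_n$ of type \eqref{eq_I} or \eqref{eq_II}, with $B'\in\add B$ and $\Ext^1(U,B)=0$. Then $B\oplus U$ is reachable.
\end{lem}

\begin{proof}
We treat type \eqref{eq_I}. The other type follows by passing to the opposite category.

Every $V\in\CF_n$ has a universal extension
\[0\to B_V\to U_V\to V\to0,\qquad B_V\in\add B,\]
that is, one for which $\Hom(B_V,B)\to\Ext^1(V,B)$ is onto. As $B$ is rigid, $\Ext^1(U_V,B)=0$. If $0\to\tilde B\to\tilde U\to V\to0$ is another sequence with $\tilde B\in\add B$ and $\Ext^1(\tilde U,B)=0$, then the fibre product of $U_V$ and $\tilde U$ over $V$ splits in two ways. This gives $U_V\oplus\tilde B\cong\tilde U\oplus B_V$. So $\beta(V)=\add(B\oplus U_V)$ depends only on $V$. It contains $\beta(V')$ for every summand $V'$ of $V$, and $\beta(W)=\add(B\oplus U)$.

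Suppose that $V$ is rigid. The maps
\[\Ext^1(U_V,U_V)\to\Ext^1(U_V,V)\to\Ext^1(B_V,V)\]
are injective, because $\Ext^1(U_V,B_V)=0$ and $\Ext^1(V,V)=0$. Their composite factors through $\Ext^1(B_V,U_V)$, which vanishes by (F1). Hence $B\oplus U_V$ is rigid, and it lies in $\add\tilde T$ for some cluster-tilting module $\tilde T$. With respect to $\tilde T$, the index of an indecomposable summand $V'$ of $V$ is $[U_{V'}]-[B_{V'}]$. These indices are linearly independent by (F1) and (F4). So $\beta(V)$ contains at least $|V|$ non-isomorphic indecomposables.

By (F1), $\beta$ therefore sends cluster-tilting modules to cluster-tilting modules. If two of them are related by a mutation, their images share at least $n^2-1$ summands, so they are equal or related by a mutation. Choose reachable cluster-tilting modules $T_1$ and $T_2$ with $B\in\add T_1$ and $W\in\add T_2$. Then $\beta(T_1)=\add T_1$. Applying $\beta$ to a sequence of mutations from $T_1$ to $T_2$ shows that $\beta(T_2)$ is reachable. It contains $B\oplus U$.
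\end{proof}

\end{document}
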